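\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\il}{\langle}
\newcommand{\li}{\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Lagrangian self-shrinkers with bounded entropy]{The space of Lagrangian self-shrinkers in $\C^2$ with bounded entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every properly immersed Lagrangian self-shrinker in $\C^2$ has finite topology, with first Betti number at most a universal constant times the square of its entropy. An entropy bound $\Lambda$ alone then gives compactness: a subsequence converges to a branched Lagrangian self-shrinker, smoothly away from at most $C\Lambda^2$ points. Nothing is assumed about the area, the genus or the conformal structure, and the surfaces may be noncompact. For compact surfaces whose conformal structures do not degenerate, the convergence is smooth near every point of $\C^2$.
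\end{abstract}

\maketitle

\section{Introduction}
Let $\Sigma$ be a connected oriented surface without boundary. An immersion $F:\Sigma\to\C^2$ is a {\sl self-shrinker} if its mean curvature vector satisfies
\begin{equation}\label{shrinker}
\vec H=-F^\perp ,
\end{equation}
that is, if $\sqrt{-2t}\,F$ moves by mean curvature flow. Self-shrinkers model the singularities of the flow \cite{H}. Since the flow preserves the Lagrangian condition \cite{Sm}, one would like to understand the space of Lagrangian self-shrinkers.

Chen and Ma \cite{ChM1} proved the following compactness theorem. Suppose that $\Sigma$ is compact, that $F_n:(\Sigma,h_n)\to\C^2$ are conformally immersed Lagrangian self-shrinkers of bounded area, and that the metrics $h_n$ converge. Then a subsequence converges smoothly to a branched Lagrangian self-shrinker. For tori they removed the assumption on $h_n$; see \cite{ChM2} for applications to the flow.

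This theorem requires control of the topology, the conformal structure and the area. The quantity that the flow provides at a singularity is instead the {\sl entropy} \cite{CM2}
\[
\lambda(F)=\sup_{x_0\in\C^2,\ t>0}\ \frac1{4\pi t}\int_\Sigma e^{-|F-x_0|^2/4t}\,d\mu\ \ge1 .
\]
For a properly immersed self-shrinker it is finite and equals the Gaussian area $\frac1{2\pi}\int e^{-|F|^2/2}d\mu$ (\cite{DX}, \cite[Section 7]{CM2}). In particular an area bound implies an entropy bound. Our first result says that the entropy controls both the topology and the second fundamental form $A$.

\begin{thm}\label{topology}
There is a universal constant $C$ with the following property. If $F:\Sigma\to\C^2$ is a properly immersed Lagrangian self-shrinker, then $\Sigma$ has finite genus and finitely many ends, and
\[
b_1(\Sigma)\le C\lambda(F)^2,\qquad \int_\Sigma\frac{|A|^2}{1+|F|^2}\,d\mu\le C\lambda(F)^2 .
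\]
\end{thm}

The Lagrangian condition is essential: the doublings of the shrinking sphere in $\R^3$ constructed by Kapouleas and McGrath \cite{KM} have bounded entropy and unbounded genus. Nonorientable Lagrangian self-shrinkers are covered by passing to the orientable double cover.

Our compactness theorem replaces all three hypotheses of \cite{ChM1} by an entropy bound. Smooth convergence near a point is defined in Section \ref{prelim}.

\begin{thm}\label{main}
Let $F_n:\Sigma_n\to\C^2$ be properly immersed Lagrangian self-shrinkers with $\lambda(F_n)\le\Lambda$. After passing to a subsequence, the surfaces $\Sigma_n$ are mutually diffeomorphic, and there are a proper branched conformal Lagrangian self-shrinker $F_\infty:\Sigma_\infty\to\C^2$, possibly disconnected, and a set $S\subset\C^2$ of at most $C\Lambda^2$ points such that $F_n$ converges smoothly to $F_\infty$ near every point of $\C^2\setminus S$. The Gaussian areas converge. If the $\Sigma_n$ are compact with bounded area, then $\Sigma_\infty$ is compact.
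\end{thm}

Smooth convergence can fail only through the pinching of homotopically nontrivial curves. Case (i) below is the theorem of Chen and Ma with entropy in place of area, the convergence being local in $\C^2$.

\begin{thm}\label{smooth}
In Theorem \ref{main}, a further subsequence converges smoothly near every point of $\C^2$ in each of the following cases:
\begin{enumerate}
\item[(i)] the $\Sigma_n$ are compact and their conformal structures stay in a compact subset of the moduli space;
\item[(ii)] the lengths of homotopically nontrivial loops in $\Sigma_n$ have a uniform positive lower bound;
\item[(iii)] the $\Sigma_n$ are tori and the image of $F_\infty$ is not a union of planes.
\end{enumerate}
\end{thm}

We do not decide whether pinching actually occurs, even under an area bound, or whether the entropy of a compact Lagrangian self-shrinker bounds its area. Nor do we know whether the exponent $2$ in Theorem \ref{topology} is optimal.

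For embedded self-shrinkers in $\R^3$, Colding and Minicozzi \cite{CM1} proved smooth compactness under bounds on both area growth and genus; see also \cite{SW}. In higher codimension there is a compactness theorem for low entropy \cite{L}. The result closest to Theorem \ref{topology} is due to Zhang \cite{Z}. By estimating the self-intersection of the diagonal, Zhang bounds the genus of a closed simple pseudoholomorphic curve in a compact almost Hermitian manifold quadratically in terms of its area. The constant there depends on the ambient manifold. For our purposes the ambient space is noncompact, the surface may be noncompact, and its area is not controlled.

We lift $F$ to a Legendrian surface in $\C^2\times\mathbb S^1$ whose tangent planes are complex lines in the contact distribution. Positivity of intersections, which goes back to Gromov \cite{G} for pseudoholomorphic curves, was used for such Legendrian surfaces in the regularity theory of Bellettini and Rivi\`ere \cite{BR}, \cite{Be}. We move the lift around a random loop of maps and count its intersections with itself, which we call chords. Unitary motions produce only positive chords far from the origin. Our loops are close enough to unitary motions that the expected number of negative chords is at most $C\lambda^2$. Counting also the intersections with the oppositely oriented lift gives the boundary term at infinity a favorable sign, and so bounds the number of positive chords. As in \cite{Z}, the topology is then read off near the diagonal.

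\section{Preliminaries}\label{prelim}
In Sections \ref{prelim}--\ref{sec top}, $F$ is a properly immersed Lagrangian self-shrinker and $\lambda=\lambda(F)$. The letters $C,c$ denote positive universal constants. We write $\Sigma(x,r)=F^{-1}(B_r(x))$, $\Sigma_r=\{|F|\le r\}$ and $\Gamma_r=\{|F|=r\}$.

Let $J$ be multiplication by $i$, let $\vol$ be the standard volume form of $\C^2$, and let $\sigma$ be the $1$-form $\sigma_x(e)=\il Jx,e\li$. The Lagrangian angle $\theta:\Sigma\to\mathbb S^1=\R/2\pi\mathbb Z$ is defined by $F^*(dz^1\wedge dz^2)=e^{i\theta}d\mu$, and $\vec H=J\nabla\theta$. Hence (\ref{shrinker}) gives
\begin{equation}\label{theta}
d\theta=F^*\sigma,\qquad \Delta\theta=\il F,\nabla\theta\li,\qquad \Delta|F|^2=4-2|\vec H|^2 .
\end{equation}
Let $M=\C^2\times\mathbb S^1$, regarded as a flat abelian group, with projection $P:M\to\C^2$ and contact form $\eta=\sigma-d\theta$. The lift $L=(F,\theta):\Sigma\to M$ satisfies $L^*\eta=0$.

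The oriented Lagrangian planes of angle $\theta$ are exactly the complex lines of the orthogonal complex structure
\[
I_\theta(z^1,z^2)=e^{i\theta}(-\bar z^2,\bar z^1).
\]
Each $I_\theta$ induces the standard orientation, and $I_{\theta+\pi}=-I_\theta$. The group $U(2)$ acts on $M$ by $g(x,\theta)=(gx,\theta+\arg\det g)$. This action preserves $\eta$, and $gI_\theta=I_{\theta+\arg\det g}\,g$. It is simply transitive on $\{|x|=r\}\times\mathbb S^1$ for $r>0$. An element $a\in\mathfrak u(2)$ generates the vector field $X_a=(ax,\operatorname{Im}\operatorname{tr}a)$.

Positivity of intersections fails only to second order under perturbation.

\begin{lem}\label{linear}
Let $\ell,\ell'$ be $I_\theta$-complex lines with oriented orthonormal bases $e_1,e_2$ and $e_1',e_2'$. If a real linear map $T:\ell\to\C^2$ differs from the inclusion by at most $d$, then $\vol(Te_1,Te_2,e_1',e_2')\ge-d^2$.
\end{lem}

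\begin{proof}
The left side is the determinant of $T$ followed by the projection onto $\ell'^\perp$. This map has the form $z\mapsto\alpha z+\beta\bar z$ with $|\beta|\le d$, and its determinant is $|\alpha|^2-|\beta|^2$.
\end{proof}

\begin{lem}\label{area}
For all $x$ and $r$,
\[
\mu(\Sigma(x,r))\le C\lambda r^2,\qquad\int_\Sigma\frac{|\vec H|^2}{1+|F|^2}\,d\mu\le C\lambda .
\]
In particular $\int_{\Sigma_r}|\vec H|\,d\mu\le C\lambda r^2$ for $r\ge1$.
\end{lem}

\begin{proof}
For the first inequality take $t=r^2$ in the definition of $\lambda$. By (\ref{theta}),
\[
\Delta\log(1+|F|^2)=\frac{4+4|\vec H|^2}{(1+|F|^2)^2}-\frac{2|\vec H|^2}{1+|F|^2}.
\]
The integral of the left side over $\Sigma_r$ is nonnegative for regular values $r$. Where $|F|^2\ge3$, the positive term containing $|\vec H|^2$ is at most half of the last term. Elsewhere $|\vec H|^2\le3$. The area bound gives the result.
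\end{proof}

The next lemma is a monotonicity inequality for the lift.

\begin{lem}\label{lelong}
Let $(x_0,\theta_0)\in M$ with $|x_0|\le4$. Put $y=F-x_0$ and $s=\sin(\theta-\theta_0-\il Jx_0,y\li)$. Then
\[
\int_{\{0<|y|<1\}}\frac{s^2}{(|y|^2+s^2)^2}\,d\mu\le C\lambda .
\]
\end{lem}

\begin{proof}
The argument of the sine has differential $\il Jy,dF\li$ and Laplacian $\il Jy,\vec H\li$. So $|\nabla s|\le|y|$ and $|\Delta s|\le C|y|$ on $\{|y|\le2\}$. For $\kappa>0$, the function $\psi=|y|^2+s^2+\kappa$ satisfies $\Delta\psi\ge4-C|y|$ and $|\nabla\psi|^2\le4|y|^2+12|y|^2|s|$ there. Therefore
\[
\Delta\log\psi\ge4s^2\psi^{-2}-C\psi^{-1/2}.
\]
Multiply by a cutoff that equals $1$ for $|y|\le1$ and vanishes for $|y|\ge2$, and integrate by parts. We have $|\nabla\log\psi|\le C$ for $1\le|y|\le2$, and $\int_{\{|y|\le2\}}|y|^{-1}d\mu\le C\lambda$ by Lemma \ref{area}. Now let $\kappa\to0$.
\end{proof}

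We use two standard facts. The first is the small total curvature estimate \cite{CS}, \cite{An}. It applies because $(F-x)/\rho$ is minimal for the metric $e^{-\rho\il x,y\li-\rho^2|y|^2/2}|dy|^2$, which ranges over a compact family.

\begin{lem}\label{epsreg}
Given $\kappa>0$ and $\ell\ge1$ there is $\ep_0>0$ such that the following holds. If $\rho(1+|x|)\le\ell$, and an immersed self-shrinker is proper over $B_{2\rho}(x)$ with $\int_{\Sigma(x,2\rho)}|A|^2d\mu\le\ep_0$, then $|A|\le\kappa/\rho$ on $\Sigma(x,\rho)$.
\end{lem}

The second is the Kac--Rice formula (see \cite{AW}). In the form below it follows from Sard's theorem and the coarea formula, applied to the two projections of $\Phi^{-1}(y)$.

\begin{lem}\label{KR}
Let $X,Y$ be Riemannian manifolds of the same dimension, let $W$ be a bounded open subset of a Euclidean space, and let $\E$ denote the average over $W$. Let $\Phi:X\times W\to Y$ be smooth, with $\Phi(z,\cdot)$ a submersion for every $z$, and let $y\in Y$. Then $y$ is a regular value of $\Phi(\cdot,w)$ for almost every $w$, and for Borel functions $u\ge0$,
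\[
\E\sum_{\Phi(z,w)=y}u(z,w)=\int_X\int u\,|\det d_z\Phi|\,d\nu_z\,dz .
\]
Here $\nu_z$ is the Hausdorff measure on $\{w:\Phi(z,w)=y\}$ divided by $|W|$ and by the normal Jacobian of $\Phi(z,\cdot)$.
\end{lem}

The total mass of $\nu_z$ is the probability density of $\Phi(z,\cdot)$ at $y$. It is lower semicontinuous in $y$, so an upper bound that holds almost everywhere holds everywhere.

Finally, let $\D$ be the unit disc. We say that $F_n$ {\sl converges smoothly to $F_\infty$ near $z\in\C^2$} if there are a ball $B$ about $z$ and, for large $n$ and for $n=\infty$, embeddings $\psi_{n,1},\dots,\psi_{n,k}:\D\to\Sigma_n$ with disjoint images, such that
\[
F_n^{-1}(B)\subset\bigcup_j\psi_{n,j}(\tfrac12\D),\qquad F_n\circ\psi_{n,j}\to F_\infty\circ\psi_{\infty,j}\ \text{ in }C^\infty_{loc}(\D).
\]
As in \cite{ChM1}, the limit may have branch points.

\section{Chords of the Legendrian lift}
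Fix a smooth function $\varphi:\C^2\to[0,1]$ that equals $1$ on $B_3$ and has support in $B_4$. Being nonnegative, it satisfies $|d\varphi|^2\le C\varphi$. Let $X_i=(Jx,2)$ be the generator of the scalar rotations, and put
\[
N=X_i-4\varphi\,\partial_\theta,\qquad\eta(N)=|x|^2-2+4\varphi\ge\max(2,|x|^2/2).
\]
Let $W$ be the set of $w=(a,b,v)\in\mathfrak u(2)\times\R\times(\C^2\oplus\R)$ with $|a|,|b|,|v|<\delta$, where $\delta$ is a small universal constant. Define
\[
V_w=X_a+b\,(x,0)+\varphi v,\qquad U_w=P\Big(V_w-\frac{\eta(V_w)}{\eta(N)}N\Big).
\]
We may assume $|\eta(V_w)|\le\eta(N)/2$ for $w\in W$. The vector field $U_w$ on $\C^2$ depends linearly on $w$, the map $w\mapsto U_w(x)$ is onto $\C^2$ for each $x$, and
\begin{equation}\label{Ubound}
|U_w|\le C(1+|x|)|w|,\qquad|DU_w|\le C|w|.
\end{equation}
If $x\ne0$ and $e$ is a unit vector, then $|x|e=ax+bx$ for some $a\in\mathfrak{su}(2)$ and $b\in\R$ of bounded size. For $w=(a,b,0)$ we get $\eta(V_w)=|x|\il Jx,e\li$. Hence
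\begin{equation}\label{Uonto}
\text{if $e\perp Jx$, then $U_w(x)=|x|e$ for some $w$ with $|w|\le C$.}
\end{equation}
Let $Z_w=U_w(F)^\perp$, a section of the normal bundle. Its zeros are nondegenerate for almost every $w$. The first goal of this section is to count them.

\begin{prop}\label{tangency}
$\E\,\#\{p\in\Sigma:Z_w(p)=0\}\le C\lambda^2$.
\end{prop}

The second goal is an estimate for the oscillation of $\theta$ on the ends. Fix a smooth $\zeta\ge0$ with support in $(1,2)$ and integral $1$, and put
\[
\zeta_R=\zeta(|F|/R),\qquad h(R)=\frac1R\int_\Sigma\zeta_R|\vec H|\,d\mu .
\]

\begin{prop}\label{oscillation}
There is $c_0\in(0,1/3)$ such that for $0<\ep<c_0$, $R\ge5$ and $\rho=c_0\ep R$,
\[
\frac1{R\rho^3}\int_\Sigma\zeta_R(p)\int_{\Sigma(F(p),\rho)}|\sin(\theta(p)-\theta(q))|\,d\mu(q)\,d\mu(p)\le C(\lambda^2+\mathcal E),
\]
where
\[
\mathcal E=\frac{\lambda h(R)}{\ep R^2}+\frac{\lambda^2\log(1/\ep)}R .
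\]
\end{prop}

Fix a small $\ep>0$ and represent $t\in\mathbb S^1$ in $[-\pi,\pi]$. Choose a smooth function $\tau$ on $\mathbb S^1$ with
\[
\max(\ep,|t|/2)\le\tau\le\max(\ep,|t|),\qquad|\tau'|\le2,
\]
and put $\hat\tau=\sqrt{\ep\tau}$. Then $\hat\tau\le\tau$, $|\hat\tau'|\le1$, and $\tau=\hat\tau=\ep$ for $|t|\le\ep$. Moreover
\begin{equation}\label{tau}
\int\frac{\hat\tau}{\tau^2}\,dt\le C,\qquad\int\frac{dt}{\tau\hat\tau}\le\frac C\ep,\qquad\int\frac{dt}\tau\le C\log\frac1\ep .
\end{equation}
For $w\in W$ define a loop of maps $\gamma_t=g_t\circ k_t:M\to M$ by
\[
g_t=e^{it}\exp(\tau a)\in U(2),\qquad k_t(x,\theta)=\big((1+\hat\tau b)x,\theta\big)+\varphi(x)(\tau v-4\sin t\,\partial_\theta).
\]
For $m=(x,\theta)$ we have $|P\gamma_t(m)-x|\le C\tau(1+|x|)$.

\begin{lem}\label{density}
For fixed $m=(x,\theta)$ and $t$, the map $w\mapsto\gamma_t(m)$ is a submersion with density at most
\[
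C(1+|x|)^{-4}\tau^{-4}(\hat\tau+\tau\varphi(x))^{-1}.
\]
If $|x|\ge4$, the density of $P\gamma_t(m)$ is at most $C|x|^{-4}\tau^{-3}\hat\tau^{-1}$. If also $|t|\le c\ep$, it is at least $c(\ep|x|)^{-4}$ on $B_{c\ep|x|}(x)$.
\end{lem}

\begin{proof}
If $|x|\le3$, the parameter $v$ alone gives a submersion with density at most $C\tau^{-5}$. Let $|x|\ge3$ and $k_t(m)=(x',\theta')$. For fixed $(b,v)$, the map $a\mapsto\gamma_t(m)$ is an embedding into the orbit of $k_t(m)$ with Jacobian at least $c\tau^4|x|^3$. The orbit is determined by $|x'|$, which does not depend on $a$. The derivative of $|x'|$ in $b$ is at least $c\hat\tau|x|$, and its derivative in the direction $v=(x/|x|,0)$ is at least $c\tau\varphi$. This proves the first bound. The second follows because for $|x|\ge4$ the angle of $\gamma_t(m)$ ranges over an interval of length at most $C\tau$.

If $|x|\ge4$ and $|t|\le\ep$, then as a function of $w$ in $C^1$,
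\[
\frac{P\gamma_t(m)-x}{\ep|x|}=\Big(\frac t\ep J+a+b\Big)\frac x{|x|}+O(\ep).
\]
The linear part is uniformly surjective, so the implicit function theorem gives the lower bound.
\end{proof}

Define $\Phi=(\Psi,\vartheta):\Sigma\times\Sigma\times\mathbb S^1\to\C^2\times\mathbb S^1$ by
\[
\Phi(p,q,t)=\gamma_t(L(p))-L(q).
\]
A {\sl chord} is a point at which $\Psi=0$ and $\sin\vartheta=0$. Let $e_1,e_2$ and $e_1',e_2'$ be oriented orthonormal bases at $p$ and $q$, and put
\[
\mathcal D=-(\Psi^*\vol\wedge d\vartheta)(e_1,e_2,e_1',e_2',\partial_t).
\]
Thus $|\mathcal D|=|\det d\Phi|$, and for almost every $w$ we have $\mathcal D\neq0$ at all chords. We call a chord {\sl positive} or {\sl negative} according to the sign of $\mathcal D\cos\vartheta$. Let $n^\pm(r)$ be the expected numbers of positive and negative chords with $|F(p)|<r$. They are finite for finite $r$ by Lemma \ref{KR}.

\begin{lem}\label{negative}
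$n^-(\infty)\le C\lambda^2$, uniformly in $\ep$.
\end{lem}

\begin{proof}
Consider a chord, and write $L(p)=m=(x,\theta)$ and $k_t(m)=m'=(x',\theta')$. We claim that
\begin{equation}\label{jac}
\mathcal D\cos\vartheta\ge
\begin{cases}-C\tau(\hat\tau+\tau\varphi(x))&\text{if }|x|\le4,\\ -C\hat\tau^2|\vec H(p)|^2&\text{if }|x|\ge4.\end{cases}
\end{equation}
If $|x|\le3$ and $|t|\ge1/2$, this holds because $\mathcal D$ is bounded, $\varphi=1$ and $\tau\ge1/4$. In all other cases the vector
\[
Y=(g_t^{-1})_*\partial_t\gamma_t(m)=X_i(m')+\tau'X_a(m')+\hat\tau'b\,(x,0)+\varphi(x)(\tau'v-4\cos t\,\partial_\theta)
\]
satisfies
\[
\eta(Y)=|x|^2-2+4\varphi\cos t+O(\delta(1+|x|^2))\ge c(1+|x|^2).
\]
Let $\Pi$ be the projection along $Y$ onto $\ker\eta_{m'}$, and put $T=P\,\Pi\,dk_t\,dL$ on $T_p\Sigma$. The form $\vol\wedge\eta=-\vol\wedge d\theta$ is invariant under $U(2)$ and under translations, and $L^*\eta=0$. Hence
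\[
\mathcal D=\eta(Y)\,\vol(Te_1,Te_2,g_t^{-1}e_1',g_t^{-1}e_2').
\]
The last two vectors span an $I_{\theta'}$-complex line. They give its complex orientation if $\vartheta=0$ and the opposite one if $\vartheta=\pi$.

If $|x|\le4$, put $d=\hat\tau+\tau\varphi+\tau|d\varphi|$. Then $m'-m$ and $dk_t-\mathrm{id}$ are $O(d)$, so $Te=e+O(d)$ for unit $e$. The rotation $e^{i(\theta'-\theta)/2}=1+O(d)$ carries the tangent plane at $p$ to an $I_{\theta'}$-complex line. Since $d^2\le C(\hat\tau^2+\tau^2\varphi)$, Lemma \ref{linear} gives (\ref{jac}).

If $|x|\ge4$, then $\theta'=\theta$ and
\[
\eta(dk_t\,dL\,e)=\big((1+\hat\tau b)^2-1\big)\il Jx,e\li=O(\hat\tau|\vec H(p)|).
\]
As $|PY|\le C|x|$, we get $Te=(1+\hat\tau b)e+O(\hat\tau|\vec H(p)|/|x|)$. Apply Lemma \ref{linear} to $T/(1+\hat\tau b)$ and use $\eta(Y)\le C|x|^2$. This proves (\ref{jac}).

Let $Q_{p,t}$ be the set of $q$ such that $(p,q,t)$ is a chord for some $w\in W$. By Lemma \ref{area},
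\begin{equation}\label{Q}
\mu(Q_{p,t})\le C\lambda\tau^2(1+|x|)^2 .
\end{equation}
Lemma \ref{KR}, Lemma \ref{density} and (\ref{jac}) now give
\[
n^-(\infty)\le C\int_{\Sigma_4}\int\frac{\mu(Q_{p,t})}{\tau^3}\,dt\,d\mu(p)+C\lambda\int_{\Sigma\setminus\Sigma_4}\frac{|\vec H|^2}{|F|^2}\,d\mu\int\frac{\hat\tau}{\tau^2}\,dt .
\]
The second term is at most $C\lambda^2$ by Lemma \ref{area} and (\ref{tau}). It remains to show that $\int\tau^{-3}\mu(Q_{p,t})\,dt\le C\lambda$ for $p\in\Sigma_4$.

Let $t_0$ be a small universal constant. The ranges $|t|\le\ep$ and $|t|\ge t_0$ contribute at most $C\lambda$ by (\ref{Q}). For $\ep\le|t|\le t_0$ we have
\[
\gamma_t(m)-m=tN+O(\delta|t|+t^2).
\]
Let $y$ and $s$ be as in Lemma \ref{lelong}, with base point $m$. If $q\in Q_{p,t}$, then $s(q)=\pm\sin\eta_m(\gamma_t(m)-m)$ for some $w$. Since $\eta(N)\ge2$, it follows that
\[
c|t|\le|s(q)|\le C|t|,\qquad|y(q)|\le C|t|<1 .
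\]
So for fixed $q$, the integral of $\tau^{-3}$ over those $t$ in this range for which $q\in Q_{p,t}$ is at most $Cs^2/(|y|^2+s^2)^2$. Fubini's theorem and Lemma \ref{lelong} finish the proof.
\end{proof}

Next we compare $n^+$ with $n^-$. Let $\nu=\nu_{(p,q,t)}$ be the measure of Lemma \ref{KR} for the equation $\Psi=0$.

\begin{lem}\label{boundary}
For $R\ge5$,
\[
\frac1R\int\zeta(r/R)\big(n^-(r)-n^+(r)\big)\,dr\ge c\,\mathcal I-C\mathcal E,
\]
where
\[
\mathcal I=\int_{\Sigma\times\Sigma\times\mathbb S^1}\zeta_R(p)\int|\sin\vartheta|\,d\nu\ \ge0 .
\]
\end{lem}

\begin{proof}
Let $r\ge5$ be a regular value of $|F|$. For almost every $w$, the zero set $\mathcal C$ of $\Psi$ in $\Sigma_r\times\Sigma\times\mathbb S^1$ is a compact $1$-manifold, transverse to $\Gamma_r\times\Sigma\times\mathbb S^1$, and no point of $\partial\mathcal C$ is a chord. Orient $\mathcal C$ by the tangent vector $\xi$ for which
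\[
\beta(\xi)=(\Psi^*\vol\wedge\beta)(e_1,e_2,e_1',e_2',\partial_t)\quad\text{for all $1$-forms }\beta .
\]
Then $\mathcal D\cos\vartheta=-d(\sin\vartheta)(\xi)$, so the positive chords are the zeros at which $\sin\vartheta$ decreases. At a point of $\partial\mathcal C$ take $e_1=F^\top/|F^\top|$. There $\xi$ points outward exactly when
\[
\mathcal J=\Psi^*\vol(e_2,e_1',e_2',\partial_t)
\]
is positive. Counting sign changes of $\sin\vartheta$ on each component of $\mathcal C$, and applying Lemma \ref{KR} on the boundary, we obtain
\begin{equation}\label{count}
\begin{split}
2\big(n^-(r)-n^+(r)\big)&=\E\sum_{\partial\mathcal C}\operatorname{sign}(\mathcal J\sin\vartheta)\\
&=\int_{\Gamma_r\times\Sigma\times\mathbb S^1}\int\operatorname{sign}(\sin\vartheta)\,\mathcal J\,d\nu .
\end{split}
\end{equation}

We estimate $\mathcal J$ where $\Psi=0$. There $F(q)=(1+\hat\tau b)g_tF(p)$ and
\[
\mathcal J=(1+\hat\tau b)\vol(g_te_2,e_1',e_2',\partial_t\Psi).
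\]
Put $u=F(q)/|F(q)|$. Then $\partial_t\Psi=r(Ju+O(\delta))$. By (\ref{shrinker}) we have $g_te_1=u+O(|\vec H(p)|/r)$, and we may choose $e_1'=u+O(|\vec H(q)|/r)$. With $u'=I_{\theta(q)}u$ this gives
\[
g_te_2=e^{i\vartheta}u'+O(|\vec H(p)|/r),\qquad e_2'=u'+O(|\vec H(q)|/r).
\]
The basis $u,Ju,u',Ju'$ is orthonormal and positively oriented, so
\[
\vol(e^{i\vartheta}u',u,u',\partial_t\Psi)=\sin\vartheta\,\il\partial_t\Psi,Ju\li .
\]
Therefore
\[
\operatorname{sign}(\sin\vartheta)\,\mathcal J\ge cr|\sin\vartheta|-C\big(|\vec H(p)|+|\vec H(q)|\big).
\]
Average (\ref{count}) over $r$ with the weight $\zeta(r/R)/R$. By the coarea formula and $|F^\top|\ge|F|-|\vec H|$, the left side of the asserted inequality is at least
\[
c\,\mathcal I-\frac CR\int_{\Sigma\times\Sigma\times\mathbb S^1}\zeta_R(p)\big(|\vec H(p)|+|\vec H(q)|\big)\int d\nu .
\]
Where the last integrand is nonzero we have $|F(q)|\le3R$, $|F(p)-F(q)|\le C\tau R$ and $\zeta_R(p)\le\zeta_R(q)+C\hat\tau$. In each of its two terms, integrate first over the point on which $\vec H$ is not evaluated. By Lemmas \ref{area} and \ref{density}, the error is at most
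\[
\frac CR\int\frac{\lambda\tau^2R^2}{R^4\tau^3\hat\tau}\big(Rh(R)+\hat\tau\lambda R^2\big)\,dt .
\]
This is at most $C\mathcal E$ by (\ref{tau}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{tangency}]
Lemma \ref{area} gives $h(R)\le C\lambda R$, so $\mathcal E\to0$ as $R\to\infty$ with $\ep$ fixed. By Lemma \ref{boundary}, $n^+(\infty)\le n^-(\infty)$. Thus the expected number of all chords is at most $C\lambda^2$ for every small $\ep$.

Put $q=\exp_p(\ep e)$ and $t=\ep u$, with $e\in T_p\Sigma$ and $|u|<1$. As $\ep\to0$, the maps $\ep^{-1}\Phi$ converge in $C^1_{loc}$ to
\[
(p,e,u)\mapsto(uN+V_w)(L(p))-dL(e).
\]
The quotient of $T_{L(p)}M$ by $N$ and $dL(T_p\Sigma)$ is the normal space of $F$, and $V_w$ projects to $Z_w$. So every nondegenerate zero of $Z_w$ gives a nondegenerate zero of this limit, with $|u|=|\eta(V_w)|/\eta(N)\le1/2$. Any finite number of these persist as distinct chords for small $\ep$. Fatou's lemma completes the proof.
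\end{proof}

\begin{proof}[Proof of Proposition \ref{oscillation}]
Lemmas \ref{negative} and \ref{boundary} give $\mathcal I\le C(\lambda^2+\mathcal E)$. Restrict the integral $\mathcal I$ to $|t|\le c\ep$ and $q\in\Sigma(F(p),\rho)$. If $c_0$ is small, $\nu$ has mass at least $c(\ep R)^{-4}$ there by Lemma \ref{density}. Also $\vartheta=\theta(p)-\theta(q)+O(\ep)$. Hence the integral in the proposition is at most
\[
C\mathcal I+\frac{C\ep}{R\rho^3}\cdot\lambda\rho^2\cdot\lambda R^2\le C(\mathcal I+\lambda^2).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{topology}}\label{sec top}
We need two lemmas. The first turns the count of zeros into a curvature estimate.

\begin{lem}\label{pointwise}
There is a function $\varrho\ge0$ on $\Sigma$ with $\int_\Sigma\varrho\,d\mu\le C\lambda^2$ and
\[
|A|^2\le C\big(\varrho+|\vec H|^2+(1+|F|)^{-2}\big).
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{KR} to $Z_w$ in local orthonormal normal frames, and put $\varrho(p)=\int|\det\nabla Z_w(p)|\,d\nu_p$. Proposition \ref{tangency} bounds its integral.

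Fix $p$ and let $x=F(p)$. The parameters with $Z_w(p)=0$ form a linear subspace $W_p$ of codimension two, on which
\[
\nabla_eZ_w=(D_eU_w)^\perp-A(e,U_w).
\]
By (\ref{Ubound}), $\nu_p$ is at least $c(1+|x|)^{-2}$ times Lebesgue measure on the ball of radius $\delta$ in $W_p$. The determinant is a quadratic form in $w$, and all norms on quadratic forms are equivalent. Hence
\[
\varrho(p)\ge c(1+|x|)^{-2}|\det\nabla Z_w(p)|\quad\text{for all $w\in W_p$ with $|w|\le C$}.
\]
There is such a $w$ with $U_w(x)=(1+|x|)e$ for a unit tangent vector $e$. Indeed, for $|x|\le3$ take $w=(0,0,(1+|x|)dL(e))$. For $|x|\ge3$ choose $e\perp Jx$ and use (\ref{Uonto}).

The cubic form $\il A(\cdot,\cdot),J\cdot\li$ is symmetric and differs from its trace-free part $A^\circ$ by $O(|\vec H|)$. In dimension two, $A^\circ(e,\cdot,\cdot)$ has eigenvalues $\pm|A^\circ|/2$. So for this $w$,
\[
(1+|x|)^{-2}|\det\nabla Z_w(p)|\ge c|A|^2-C|\vec H|^2-C(1+|x|)^{-2}.\qedhere
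\]
\end{proof}

Lemmas \ref{area} and \ref{pointwise} prove the second inequality of Theorem \ref{topology}:
\begin{equation}\label{total}
\int_\Sigma\frac{|A|^2}{1+|F|^2}\,d\mu\le C\lambda^2 .
\end{equation}
The second lemma controls the turning of the ends.

\begin{lem}\label{turning}
$\liminf_{R\to\infty}h(R)\le C\lambda^2$.
\end{lem}

\begin{proof}
Put $e(R)=R^{-2}\int_{\Sigma_{3R}\setminus\Sigma_{R/2}}|A|^2d\mu$. By (\ref{total}), $\sum_je(2^j)<\infty$. So there is a sequence $R\to\infty$ along which $e(R)\log R\to0$. All terms $o(1)$ refer to this sequence, with $F$ fixed.

We first estimate $\nabla^2\theta$. Let $\mathcal L=\Delta-\il F,\nabla\cdot\li$, so that $\mathcal L\theta=0$. The Gauss equation and (\ref{shrinker}) give $\operatorname{Ric}+\frac12\nabla^2|F|^2\ge-|A|^2$. By Bochner's formula,
\[
\tfrac12\mathcal L|\nabla\theta|^2\ge|\nabla^2\theta|^2-|A|^2|\nabla\theta|^2 .
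\]
Put $u=(|\nabla\theta|^2+R^{-2})^{1/2}$ and $\beta=1+1/\log R$. Since $|\nabla u|\le|\nabla^2\theta|$,
\[
\mathcal Lu^\beta\ge\beta(\beta-1)u^{\beta-2}|\nabla^2\theta|^2-\beta|A|^2u^\beta .
\]
On $\Sigma_{2R}$ we have $1/R\le u\le3R$, so $u^\beta$ is comparable to $u$. Moreover
\[
\int\zeta_R\,\mathcal Lu^\beta=\int u^\beta\big(\Delta\zeta_R+\il F,\nabla\zeta_R\li+(2-|\vec H|^2)\zeta_R\big)\le C\int_{\Sigma_{2R}}u\le C\lambda R^2 .
\]
Hence
\[
\int\zeta_R\frac{|\nabla^2\theta|^2}u\le C\log R\,\big(\lambda R^2+R^3e(R)\big)=o(R^3).
\]
As $\int\zeta_Ru\le R(h(R)+C\lambda)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{hessian}
\int\zeta_R|\nabla^2\theta|\,d\mu\le o(1)\,R^2(1+h(R)).
\end{equation}

Let $\ell\ge1$ be a constant to be chosen, and put $\ep=\ell/R^2$ and $\rho=c_0\ep R=c_0\ell/R$. Take $\ep_0$ from Lemma \ref{epsreg} with $\kappa=1/10$. Let $E$ be the set of $p\in\operatorname{supp}\zeta_R$ with $\int_{\Sigma(F(p),2\rho)}|A|^2>\ep_0$. By Fubini's theorem,
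\[
\mu(E)\le C\ep_0^{-1}\lambda\rho^2R^2e(R)=o(1).
\]
Since $|\vec H|\le2R$ on $E$, this set contributes $o(1)$ to $h(R)$.

If $p\in\operatorname{supp}\zeta_R\setminus E$, then $|A|\le1/(10\rho)$ on $\Sigma(F(p),\rho)$. So $\exp_p$ is injective on the disc of radius $\rho$, with Jacobian at least $1/2$, and $|\theta-\theta(p)|\le1$ on its image. Apply Taylor's formula to $\theta$ along the radial geodesics and average over the disc. This gives
\begin{equation}\label{taylor}
|\vec H(p)|\le C\int_{\Sigma(F(p),\rho)}\Big(\frac{|\sin(\theta(p)-\theta(q))|}{\rho^3}+\frac{|\nabla^2\theta|(q)}{|F(p)-F(q)|}\Big)d\mu(q).
\end{equation}
Multiply by $\zeta_R(p)/R$ and integrate. By Lemma \ref{area}, the second term contributes at most
\[
\frac{C\lambda\rho}R\int_{\Sigma_{3R}}\Big(\zeta_R+\frac\rho R\Big)|\nabla^2\theta|\,d\mu\le o(1)(1+h(R)).
\]
Here we used (\ref{hessian}) and $\int_{\Sigma_{3R}}|\nabla^2\theta|=O(R^3)$. The latter follows from (\ref{total}), because differentiating (\ref{shrinker}) gives $|\nabla^2\theta|\le|F||A|$. Proposition \ref{oscillation} bounds the contribution of the first term in (\ref{taylor}). We conclude that
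\[
h(R)\le C\lambda^2+\frac{C\lambda}\ell\,h(R)+o(1)(1+h(R)),
\]
with $C$ independent of $\ell$. Choosing $\ell$ so that $C\lambda/\ell\le1/2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{topology}]
It remains to bound $b_1(\Sigma)$. Let $r\ge5$ be a regular value of $|F|$, and let $T$ be the unit tangent of $\Gamma_r$, which may be empty. For almost every $w$, the tangent vector field $JZ_w$ has nondegenerate zeros, none of them on $\Gamma_r$. Its winding number relative to $T$ is bounded in absolute value by the number of zeros of $\il U_w,JT\li$ on $\Gamma_r$. By the Poincar\'e--Hopf theorem,
\[
|\chi(\Sigma_r)|\le\#\{Z_w=0\}+\#\{p\in\Gamma_r:\il U_w,JT\li=0\}.
\]
Since $JT\perp JF$, (\ref{Uonto}) shows that $\il U_w,JT\li$ has density at most $C/r$. By (\ref{Ubound}), its derivative along $\Gamma_r$ is at most $C(1+r|D_TT|)$. Proposition \ref{tangency} and Lemma \ref{KR} give
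\[
|\chi(\Sigma_r)|\le C\lambda^2+C\int_{\Gamma_r}\Big(\frac1r+|D_TT|\Big).
\]
Differentiating $\il F,T\li=0$ gives $\il F,D_TT\li=-1$, and hence $\big|\nabla|F|\big|\,|D_TT|\le2|A|+1/r$. Average over $r$ and use the coarea formula, Lemma \ref{pointwise} and the Cauchy--Schwarz inequality:
\[
\begin{split}
\frac1R\int\zeta(r/R)\,|\chi(\Sigma_r)|\,dr&\le C\lambda^2+\frac CR\int_\Sigma\zeta_R\Big(|\vec H|+\sqrt\varrho+\frac1R\Big)d\mu\\
&\le C\lambda^2+Ch(R).
\end{split}
\]
By Lemma \ref{turning}, there are regular values $r_j\to\infty$ with $|\chi(\Sigma_{r_j})|\le C\lambda^2$.

Every component of $\Sigma_r$ contains a local minimum of $|F|$, which lies in the compact set $\Sigma_{\sqrt2}$ by (\ref{theta}). As $\Sigma$ is connected, so is $\Sigma_r$ for large $r$. Thus $b_1(\Sigma_{r_j})\le C\lambda^2$. The homology of $\Sigma$ is the direct limit of that of the $\Sigma_{r_j}$, so $b_1(\Sigma)\le C\lambda^2$. An orientable surface with finite first Betti number has finite genus and finitely many ends.
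\end{proof}

\section{Proof of Theorem \ref{main}}
From now on $\Sigma_n$ denotes the domain of $F_n$. Call $z\in\C^2$ a {\sl concentration point} of the sequence if there are $p_n\in\Sigma_n$ with $F_n(p_n)\to z$ and $|A_n(p_n)|\to\infty$.

\begin{lem}\label{points}
A sequence with $\lambda(F_n)\le\Lambda$ has at most $C\Lambda^2$ concentration points.
\end{lem}

\begin{proof}
Let $z$ be a concentration point. By the usual point selection, we may assume that $|A_n|\le2|A_n(p_n)|$ on intrinsic balls about $p_n$ of radius $r_n/|A_n(p_n)|$, with $r_n\to\infty$. Rescale by $|A_n(p_n)|$. A subsequence converges smoothly to a complete nonflat immersed surface $G$, which has finite total curvature by Theorem \ref{topology}. Its Lagrangian angle is a constant $\theta_0$, because $|\nabla\theta_n|\le|F_n|$ before rescaling. So $G$ is an $I_{\theta_0}$-holomorphic curve.

Its Gauss map to the projective line of $(\C^2,I_{\theta_0})$ is nonconstant and holomorphic. By the theorem of Chern and Osserman \cite{CO}, $G$ is conformally a finitely punctured compact surface and the Gauss map extends across the punctures. Hence all but finitely many complex lines are attained as regular values. For almost every $w$, the vector $U_w(z)$ spans such a line, so $U_w(z)^\perp$ has a nondegenerate zero on $G$. It follows that for large $n$, $Z_w$ has a zero on $\Sigma_n$ whose image tends to $z$.

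Given $k$ concentration points, we can do this along a common subsequence. Fatou's lemma and Proposition \ref{tangency} give $k\le C\Lambda^2$.
\end{proof}

The rest follows the classical pattern for minimal surfaces of bounded total curvature \cite{CS}, \cite{An}.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{topology}, only finitely many diffeomorphism types occur, and we may fix one. Pass to a subsequence whose set $S$ of concentration points has the largest possible cardinality. Then $|A_n|$ is uniformly bounded over compact subsets of $\C^2\setminus S$. By elliptic regularity, so are all its derivatives.

Proper immersions into an open set, with local bounds on area and on all derivatives of $A$, subconverge to a proper immersion \cite{Br}. Precisely, there are a proper immersion $F':\Sigma'\to\C^2\setminus S$ and embeddings $\phi_n$ of an exhaustion of $\Sigma'$ into $\Sigma_n$ with $F_n\circ\phi_n\to F'$ in $C^\infty_{loc}$. For each compact $K\subset\C^2\setminus S$, the image under $\phi_n$ of a fixed compact set contains $F_n^{-1}(K)$ for large $n$. We may assume that the $\phi_n$ preserve orientation. The limit is a Lagrangian self-shrinker. By Lemma \ref{area}, no Gaussian area is lost at $S$ or at infinity. In particular $\Sigma'$ is nonempty.

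Let $z\in S$. Since $F'$ has finite total curvature near $z$, Lemma \ref{epsreg} shows that $|F'-z||A|\to0$ as $F'\to z$. The monotonicity formula shows that $|(F'-z)^\perp|^2/|F'-z|^4$ is integrable near $z$. Together these imply $|(F'-z)^\perp|/|F'-z|\to0$. So $|F'-z|$ has no small critical values, and for small $\rho$ the preimage of $\overline B_\rho(z)\setminus\{z\}$ is a finite union of half-open annuli.

The area bound and a logarithmic cutoff show that each of these annuli has infinite modulus. Thus it is conformally a punctured disc. On it $F'$ is a bounded conformal harmonic map of finite energy for the metric $e^{-|x|^2/2}|dx|^2$. It extends smoothly across the puncture \cite{SU}, as a branched immersion. Filling in all punctures gives $F_\infty:\Sigma_\infty\to\C^2$.

Finally, compact self-shrinkers of bounded area lie in a fixed ball \cite[Lemma 4.1]{ChM1}. In that case $\Sigma_\infty$ is compact.
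\end{proof}

\section{Proof of Theorem \ref{smooth}}
\begin{proof}
Fix $z\in S$. In this proof constants may depend on $z$ and $\Lambda$. For small $\rho$, the set $F_\infty^{-1}(\overline B_\rho(z))$ is a finite union of closed discs, each containing one preimage of $z$. By the coarea formula, we can choose $\rho$ arbitrarily small so that their boundaries have length at most $C\rho$. Let $E$ be one of these discs, and let $c_n$ be the component of $F_n^{-1}(\partial B_\rho(z))$ that converges to $\partial E$. We may arrange that $c_n=\phi_n(\partial E)$.

We claim that $c_n$ is null-homotopic for large $n$. In case (ii) this is clear. In case (i), $c_n$ is homotopic to the core curves of embedded annuli whose moduli tend to infinity, since a punctured disc has infinite modulus. Over a compact subset of the moduli space, homotopically nontrivial annuli have bounded modulus. So the claim holds.

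In case (iii), suppose that $c_n$ is nontrivial for infinitely many $n$. The period of $d\theta_n$ along $c_n$ lies in $2\pi\mathbb Z$ and is $O(\rho)$, so it vanishes. The complement of $c_n$ is an annulus, and $d\theta_n$ is exact on it. Every loop in $\Sigma'$ can be deformed off $E$. Hence $F_\infty^*\sigma=d\theta$ for a smooth real function $\theta$ on $\Sigma_\infty$. By (\ref{theta}), $d(e^{-|F_\infty|^2/2}*d\theta)=0$. Multiply by $\arctan\theta$ and a cutoff, and integrate by parts. Using $|\nabla\theta|\le|F_\infty|$ and the area bound, we obtain
\[
\int_{\Sigma_\infty}\frac{|\nabla\theta|^2}{1+\theta^2}\,e^{-|F_\infty|^2/2}\,d\mu=0 .
\]
Thus $\vec H=F_\infty^\perp=0$. The image is then a two-dimensional minimal cone, hence a union of planes. This contradiction proves the claim.

So $c_n$ bounds an embedded disc $D_n\subset\Sigma_n$. The angle $\theta_n$ has a real branch on $D_n$. By (\ref{theta}) and the maximum principle, its oscillation there is at most $C\rho\le1$. Stokes' theorem gives
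\[
\tfrac12\mu(D_n)\le\Big|\int_{D_n}F_n^*(dz^1\wedge dz^2)\Big|\le C\rho^2 .
\]
If $F_n(D_n)$ reached $\partial B_{\sqrt\rho}(z)$, the monotonicity formula would give $\mu(D_n)\ge c\rho$. Hence $F_n(D_n)\subset B_{\sqrt\rho}(z)$ if $\rho$ is small. Over this ball $|F_n-z|^2$ is strictly subharmonic. It follows that $D_n$ is a component of $F_n^{-1}(\overline B_\rho(z))$, and that every component has boundary. Therefore this preimage is the disjoint union of the discs $D_n$, one for each $E$.

Choose conformal diffeomorphisms $\psi_n:\overline\D\to D_n$ such that $\psi_n(0)$ minimizes $|F_n-z|$ on $D_n$. The maps $F_n\circ\psi_n$ are harmonic for the metric $e^{-|x|^2/2}|dx|^2$ and have energy at most $C\rho^2$. By the small energy estimate of \cite{SU}, a subsequence converges in $C^\infty_{loc}(\D)$.

To identify the limit, choose a conformal diffeomorphism $\psi_\infty:\overline\D\to E$ with $F_\infty(\psi_\infty(0))=z$. The embeddings $\psi_n^{-1}\circ\phi_n\circ\psi_\infty$ are defined on annuli exhausting $\overline\D\setminus\{0\}$. They preserve the unit circle. On each fixed annulus they omit $0$ for large $n$, and their dilatations tend to $1$. Reflect them in the unit circle. By compactness of quasiconformal maps, a subsequence converges to an injective holomorphic self-map of $\C\setminus\{0\}$ that preserves the unit circle and its interior. This map is a rotation, which we may take to be the identity.

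Thus $F_n\circ\psi_n\to F_\infty\circ\psi_\infty$ smoothly on compact subsets of $\D$, and uniformly on $\overline\D\setminus\frac12\D$. The latter implies that the preimage in $D_n$ of a fixed small ball about $z$ lies in $\psi_n(\frac12\D)$. This is smooth convergence near $z$. Since $S$ is finite, the theorem follows.
\end{proof}

\begin{thebibliography}{ChM2}

\bibitem[An]{An} M. T. Anderson, \emph{Curvature estimates for minimal surfaces in $3$-manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985).

\bibitem[AW]{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level sets and extrema of random processes and fields}, Wiley, 2009.

\bibitem[Be]{Be} C. Bellettini, \emph{Almost complex structures and calibrated integral cycles in contact $5$-manifolds}, Adv. Calc. Var. \textbf{6} (2013).

\bibitem[BR]{BR} C. Bellettini and T. Rivi\`ere, \emph{The regularity of special Legendrian integral cycles}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{11} (2012).

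\bibitem[Br]{Br} P. Breuning, \emph{Immersions with bounded second fundamental form}, J. Geom. Anal. \textbf{25} (2015); arXiv:1201.4562.

\bibitem[ChM1]{ChM1} J. Chen and J. M. S. Ma, \emph{The space of compact self-shrinking solutions to the Lagrangian mean curvature flow in $\C^2$}, arXiv:1406.6316.

\bibitem[ChM2]{ChM2} J. Chen and J. M. S. Ma, \emph{Geometry of Lagrangian self-shrinking tori and applications to the piecewise Lagrangian mean curvature flow}, arXiv:1604.07563.

\bibitem[CO]{CO} S.-S. Chern and R. Osserman, \emph{Complete minimal surfaces in euclidean $n$-space}, J. Analyse Math. \textbf{19} (1967).

\bibitem[CS]{CS} H. I. Choi and R. Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. \textbf{81} (1985).

\bibitem[CM1]{CM1} T. H. Colding and W. P. Minicozzi II, \emph{Smooth compactness of self-shrinkers}, Comment. Math. Helv. \textbf{87} (2012).

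\bibitem[CM2]{CM2} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. (2) \textbf{175} (2012).

\bibitem[DX]{DX} Q. Ding and Y. L. Xin, \emph{Volume growth, eigenvalue and compactness for self-shrinkers}, Asian J. Math. \textbf{17} (2013).

\bibitem[G]{G} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985).

\bibitem[H]{H} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990).

\bibitem[KM]{KM} N. Kapouleas and P. McGrath, \emph{Generalizing the linearized doubling approach, I: General theory and new minimal surfaces and self-shrinkers}, arXiv:2001.04240.

\bibitem[L]{L} T.-K. Lee, \emph{Compactness and rigidity of self-shrinking surfaces}, arXiv:2108.03919.

\bibitem[SU]{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. (2) \textbf{113} (1981).

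\bibitem[Sm]{Sm} K. Smoczyk, \emph{A canonical way to deform a Lagrangian submanifold}, arXiv:dg-ga/9605005.

\bibitem[SW]{SW} A. Sun and Z. Wang, \emph{Compactness of self-shrinkers in $\R^3$ with fixed genus}, arXiv:1811.05387.

\bibitem[Z]{Z} Z. Zhang, \emph{Area bounds for the genus and total curvature of simple pseudoholomorphic curves}, arXiv:2611.39204.

\end{thebibliography}

\end{document}
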